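\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\CT{\mathcal C}
\newcommand\area{\mathfrak m}
\newcommand\db{\bar\partial}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Arbitrary Multipliers of Subnormal Operators]{A Spectral Mapping Theorem for Arbitrary Multipliers of Subnormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a pure subnormal operator with multiplier algebra $M(S)$. L.~Yang described the spectrum and the essential spectrum of the multiplication operator $M_{S,f}$ for $f$ in the subalgebra $R^\infty(\sigma(S),\mu)$. We treat every $f\in M(S)$, with no assumption on the multiplicity of $S$. Let $\hat f(x)$ be the class of $f$ modulo the weak-star closed ideal generated by $z-x$. We prove that $M_{S,f}$ is invertible iff $\|\hat f(x)^{-1}\|$ is bounded off a set of area zero, and that the least such bound is $\|M_{S,f}^{-1}\|$. This follows from a cluster value theorem valid in every weak-star closed subalgebra of $L^\infty(\mu)$ that contains the polynomials and has no $L^\infty$ summand. We also obtain a Fredholm criterion and an index formula. Examples show that the norms cannot be replaced by the spectra of the $\hat f(x)$, and that the invertibility criterion does not extend to the commutant of $S$. The proofs rest on three-point interpolation and do not use analytic capacity.
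\end{abstract}
\maketitle

\section{\textbf{Introduction}}

\subsection{Backgrounds}
Throughout, $S$ is a subnormal operator on a separable Hilbert space $\HH$, its minimal normal extension $N$ acts on $\KK$, and $\mu$ is a scalar-valued spectral measure for $N$. As in \cite{y24}, put
\[
M(S)=\{f\in L^\infty(\mu):\ f(N)\HH\subset\HH\},\qquad M_{S,f}=f(N)|_{\HH}.
\]
We realize $N$ as multiplication by $z$ on a space of vector-valued functions and write $fH$ for $f(N)H$. The algebra $M(S)$ is weak-star closed. It contains $R^\infty(\sigma(S),\mu)$, the weak-star closure of the rational functions with poles off $\sigma(S)$. General facts on subnormal operators can be found in \cite{conway}.

If $S=N_0\oplus S_1$ with $N_0$ normal and $S_1$ pure, then $M_{S,f}=f(N_0)\oplus M_{S_1,f}$. We therefore consider only pure $S$.

Yang \cite[(Q1)--(Q3)]{y24} asks when $M_{S,f}$ is invertible, when it is Fredholm, and whether its spectrum and essential spectrum have function theoretic descriptions. The questions are posed both for $f\in R^\infty(\sigma(S),\mu)$ and for $f\in M(S)$, and he settles the first case. The present paper concerns the second.

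\subsection{Known Results}
Let $\area$ be area measure. Unless another measure is named, ``a.e.'' and ``essentially'' refer to $\area$. For a finite compactly supported measure $\nu$, set
\[
\tilde\nu(x)=\int\frac{d|\nu|(z)}{|z-x|},\qquad \CT\nu(x)=\int\frac{d\nu(z)}{z-x}\quad\text{if }\tilde\nu(x)<\infty .
\]
Both functions are locally integrable. For $H,G\in\KK$, define $\mu_{H,G}$ by $\int a\,d\mu_{H,G}=(aH,G)$. The envelope $E_S$ consists of the points $x$ at which $\CT\mu_{H,G}(x)$ is defined and nonzero for some $H\in\HH$ and $G\in\KK\ominus\HH$.

Let $M_a(S)$ be the weak-star closed unital algebra generated by the functions $\CT(\alpha\area)$, where $\alpha$ is bounded, compactly supported, and zero on $E_S$. Then $R^\infty(\sigma(S),\mu)\subset M_a(S)\subset M(S)$. Each $f\in M_a(S)$ has well defined values
\[
\rho_S(f)(x)=\CT(f\mu_{H,G})(x)/\CT\mu_{H,G}(x),\qquad x\in E_S.
\]
This extends a construction of Chaumat \cite{cha74}; see \cite[Section 3]{y24}.

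Spectral mapping theorems were proved by Conway and Olin \cite{co77} for weak-star limits of polynomials, by Axler \cite{a82} for Bergman spaces, and by Dudziak \cite{dud84} for $R^\infty(K,\mu)$ under conditions on $K$. Dudziak conjectured that an element of a pure algebra $R^\infty(K,\mu)$ is invertible once it is bounded away from zero on the envelope of the algebra. Yang \cite{y23} proved this by means of Tolsa's theorems on analytic capacity \cite{tol03}. He went on to describe $M(S)$ for rationally cyclic $S$ in \cite{y23b}. The result closest to ours is the following \cite[Theorems 3.8 and 4.1, Corollary 4.7]{y24}.

\begin{theorem}[Yang 2024]\label{Yang}
Let $S$ be pure and $f\in M_a(S)$. Then $M_{S,f}$ is invertible iff $\rho_S(f)$ is essentially bounded away from zero on $E_S$. It is Fredholm iff $f=pf_0$, where $f_0$ is invertible in $M_a(S)$ and $p$ is a polynomial whose zeros lie in $\sigma(S)\setminus\sigma_e(S)$. For $f\in R^\infty(\sigma(S),\mu)$, the spectrum of $M_{S,f}$ is the closure of $\rho_S(f)(E_S)$, and its essential spectrum is the set of cluster values of $\rho_S(f)$ at points of $\sigma_e(S)$.
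\end{theorem}

A general multiplier has no scalar value at a point of $E_S$. For instance, if $U$ is the unilateral shift, a multiplier of $U\oplus\frac12U$ is a pair of unrelated analytic functions. It has two values at each point of $\frac12\D$. In general there may be infinitely many.

\subsection{Main Results}
Let $A$ be a weak-star closed subalgebra of $L^\infty(\mu)$ containing $1$ and $z$. When an operator $S$ is given, we take $A=M(S)$. For $x\in\C$ and $f\in A$, define
\[
I_x=\overline{(z-x)A}^{\,w^*},\qquad A_x=A/I_x,\qquad \hat f(x)=f+I_x\in A_x .
\]
We give $A_x$ the quotient norm and call $\hat f$ the \emph{symbol} of $f$. Let $A^\perp$ be the space of measures $\nu\ll\mu$ annihilating $A$. If $\mu(\{x\})=0$, then duality gives
\[
\|\hat f(x)\|=\sup\{|\CT(f\nu)(x)|:\ \nu\in A^\perp,\ \tilde\nu(x)\le1\}.
\]
We put $\|a^{-1}\|=\infty$ if $a\in A_x$ is not invertible. If $A_x=\{0\}$, its only element has empty spectrum and an inverse of norm $0$.

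The \emph{cluster set} $cl(f,\lambda)$ is the set of $w\in\C$ for which $x\mapsto\|(\hat f(x)-w)^{-1}\|$ is not essentially bounded on any neighborhood of $\lambda$. For $f\in M_a(S)$, the symbol is $\rho_S(f)$ and $cl(f,\lambda)$ is the ordinary cluster set (Corollary \ref{ScalarCor}).

\begin{theorem}\label{MainA}
Let $S$ be a pure subnormal operator and let $f\in M(S)$.

(1) $M_{S,f}$ is invertible if and only if $\|\hat f(x)^{-1}\|$ is essentially bounded. In that case
\[
\|M_{S,f}^{-1}\|=\esssup_{x\in\C}\|\hat f(x)^{-1}\|.
\]

(2) For every $\lambda\in\C$, the set $cl(f,\lambda)$ consists of the numbers $\phi(f)$, where $\phi$ is a character of $M(S)$ with $\phi(z)=\lambda$. Moreover,
\[
\sigma(M_{S,f})=\bigcup_{\lambda\in\sigma(S)}cl(f,\lambda).
\]
\end{theorem}

Put $Z(f)=\{\lambda:\ 0\in cl(f,\lambda)\}$. Codimensions are always algebraic.

\begin{theorem}\label{MainB}
Let $S$ be a pure subnormal operator and let $f\in M(S)$. Then $M_{S,f}$ is Fredholm if and only if
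\begin{equation}\label{Codim}
\dim\HH/\big((z-\lambda)\HH+f\HH\big)<\infty\quad\text{for all }\lambda\in Z(f)\cap\sigma_e(S).
\end{equation}
In that case $Z(f)$ is finite, $f$ divides in $M(S)$ a polynomial with zero set $Z(f)$, and
\[
\operatorname{ind}M_{S,f}=-\sum_{\lambda\in Z(f)}i(f,\lambda),\qquad
i(f,\lambda):=\sup_k\dim\HH/\big((z-\lambda)^k\HH+f\HH\big).
\]
If $\lambda\in Z(f)\setminus\sigma_e(S)$, then $i(f,\lambda)$ is the order of the zero at $x=\lambda$ of the determinant of the operator induced by $M_{S,f}$ on $\HH/(z-x)\HH$.
\end{theorem}

Condition \eqref{Codim} refers to $\HH$ and not only to the symbol. This cannot be avoided. By Example \ref{FredEx}, the data $f$, $M(S)$, $\sigma(S)$, $\sigma_e(S)$ and the Fredholm index of $S$ do not determine whether $M_{S,f}$ is Fredholm.

One would like to replace the norms in Theorem \ref{MainA} by the spectra of the $\hat f(x)$. This is possible when the $\hat f(x)$ are algebraic of bounded degree (Theorem \ref{Bounded}), and hence for all multipliers of a finitely rationally cyclic $S$. Theorem \ref{ExThm} shows that it can fail however slowly the degree grows. Example \ref{CommEx} shows that Theorem \ref{MainA}(1) becomes false if $M(S)$ is replaced by the commutant of $S$.

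Both main theorems are deduced from Theorem \ref{CVT}, a cluster value theorem for all algebras $A$ without $L^\infty$ summands. For $H^\infty$ of a plane domain such a theorem is due to Gamelin \cite{gam70}. For $A=R^\infty(K,\mu)$ we get an elementary proof of the main theorem of \cite{y23}. Theorem \ref{MainA} resembles Allan's local principle \cite{allan}, but that principle uses norm closed ideals and allows no exceptional points.

The key step is Proposition \ref{ThreePoint}. It is an analogue of Hindmarsh's theorem \cite{hind}, by which the three-point Pick conditions force analyticity. Three points suffice because $|z|^{-3}$ is integrable at infinity, a fact that also underlies Vitushkin's approximation scheme \cite[Chapter VIII]{gamelin}.

\section{\textbf{Examples Showing That the Results Are Sharp}}

\begin{theorem}\label{ExThm}
For each of the following properties, there are a pure subnormal operator $S$ and $f\in M(S)$ having that property such that $|f|\ge\frac12$ $\mu$-a.e.\ and $M_{S,f}$ is not invertible.

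(a) For every $x\in\C$, $\hat f(x)$ is algebraic with spectrum in $\{|w|\ge\frac12\}$. In particular, $|\phi(f)|\ge\frac12$ for every weak-star continuous character $\phi$ of $M(S)$.

(b) For every $x\ne0$, $\hat f(x)$ is algebraic with spectrum in $\{|w|\ge\frac12\}$, and its degree is at most $n$ when $|x|>r_{n+1}$. Here $1>r_1>r_2>\cdots$ is any prescribed sequence tending to $0$.
\end{theorem}

\begin{proof}
We start from a device of Wolff \cite{wolff}. Fill the annulus $\{\frac12<|w|<1\}$, up to a null set, with a sequence of disjoint discs. Let $w_k$ be their centers and $c_k$ their areas, normalized so that $\sum c_k=1$. By the mean value property,
\begin{equation}\label{Wolff}
\sum_kc_kw_k^j=0,\qquad j\ge1.
\end{equation}
For (a), choose $1>\epsilon_1>\epsilon_2>\cdots$ tending to $0$ with $\sum c_k\epsilon_k^{-2}<\infty$, and put
\[
\theta(z)=\exp\frac{z+1}{z-1},\qquad D_k=\{z\in\D:|\theta(z)|<\epsilon_k\}.
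\]
For (b), put $\theta(z)=z$ and $D_k=r_k\D$. The $D_k$ are nested discs. Their closures shrink to $\{1\}$ in case (a) and to $\{0\}$ in case (b).

Let $\sigma_k$ be normalized arc length on $\partial D_k$, let $\mu=\sum c_k\sigma_k$, and let $f=w_k$ $\sigma_k$-a.e. Let $\HH$ be the closure in $L^2(\mu)$ of the polynomials in $z$ and $f$, and let $S$ be multiplication by $z$ on $\HH$. Since $\HH$ lies in the direct sum of the Hardy spaces $H^2(D_k)$, the operator $S$ is pure. Since $1\in\HH$, we have $\KK=L^2(\mu)$. Clearly $f\in M(S)$.

Define
\[
\ell_k(F)=\frac1{2\pi i}\int_{\partial D_k}\frac{F}{\theta}\,dz,\qquad L(F)=\sum_kc_kw_k\ell_k(F).
\]
The norm of $\ell_k$ on $L^2(\sigma_k)$ is at most $1/\epsilon_k$ in case (a) and at most $1$ in case (b). So $L$ is bounded on $L^2(\mu)$. The function $1/\theta$ is bounded and analytic outside $\overline{D_k}$. For a polynomial $q(z)$ we may therefore move the contour to $|z|=2$, and $\ell_k(q)=\ell(q)$ does not depend on $k$. We find $\ell(1)=-2/e$ in case (a) and $\ell(1)=1$ in case (b). By \eqref{Wolff}, $L(qf^j)=0$ for all $j\ge0$, whereas $L(1/f)=\ell(1)\ne0$. Thus $1\notin f\HH$.

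Suppose $x\notin\overline{D_{n+1}}$. The function $P=\prod_{k\le n}(f-w_k)$ vanishes $\mu$-a.e.\ off $\overline{D_{n+1}}$, and on that disc $1/(z-x)$ is a uniform limit of polynomials. Hence $P\in I_x$, that is, $\prod_{k\le n}(\hat f(x)-w_k)=0$. This proves (b), and it proves (a) for $x\neq1$. In case (a) the functions $1-(\frac{1+z}2)^m\in I_1$ tend weak-star to $1$, so $A_1=\{0\}$. Finally, a weak-star continuous character $\phi$ vanishes on $I_x$ for $x=\phi(z)$, so $\phi(f)\in\sigma(\hat f(x))$.
\end{proof}

\begin{example}\label{FredEx}
Let $\tau_r$ be arc length on $|z|=r$. Let $V$ be multiplication by $z$ on the closure of the polynomials in $L^2(\tau_1+\tau_{1/4})$; it is similar to the shift $U$. Put
\[
S_1=V\oplus(\tfrac12U)^{(\infty)},\qquad S_2=S_1\oplus(\tfrac14U)^{(\infty)}.
\]
Both operators are pure, with $\mu=\tau_1+\tau_{1/2}+\tau_{1/4}$. Both have spectrum $\overline\D$, essential spectrum $\partial\D\cup\frac12\overline\D$, and index $-1$ on the remaining annulus. They also have the same multipliers: the pairs $(f_1,f_2)\in H^\infty(\D)\oplus H^\infty(\frac12\D)$, where $f_2$ is used on $|z|=\frac12$ and $f_1$ on the other two circles.

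Take $f=(z,1)$. Then $M_{S_1,f}=V\oplus I$ is Fredholm, and $M_{S_2,f}=V\oplus I\oplus(\frac14U)^{(\infty)}$ is not. Also, $f$ is not the product of a polynomial and an invertible multiplier. So the factorization in Theorem \ref{Yang} does not extend to $M(S)$.
\end{example}

\begin{example}\label{CommEx}
Index discs $D_v$ by the vertices of a rooted tree in which each vertex has $16$ children. Let the root disc be $\D$. Let the discs of the children of $v$ have disjoint closures, contained in the disc concentric with $D_v$ of half the radius. Let $S$ be multiplication by $z$ on $\bigoplus_vH^2(D_v)$, each Hardy space being normalized by $\|1\|=1$.

Put $(TH)_v=\frac14H_{v'}|_{D_v}$, where $v'$ is the parent of $v$, and let $(TH)_v=0$ at the root. Each restriction map has norm at most $2$, so $T$ is a bounded operator in the commutant $\{S\}'$. If $e$ is the constant $1$ in the root summand, then $\|T^ne\|=1$ for all $n$. Hence there is $w\in\sigma(T)$ with $|w|\ge1$.

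For $x\in\C$, let $P_x$ be the projection onto the summands with $x\in\overline{D_v}$. At most one child of each vertex occurs, so $\|P_xT\|\le\frac12$. The projection onto any other summand lies in $(S-x)\{S\}'$, so $I-P_x$ lies in the weak-star closure of this ideal. Modulo that closure $T$ has norm at most $\frac12$. Thus for every $x$ the class of $T-w$ has an inverse of norm at most $2$, although $T-w$ is not invertible.
\end{example}

\section{\textbf{Invertibility in Weak-Star Closed Algebras}}

In this section $\mu$ is any finite positive measure with compact support in $\C$, and $A$ is a weak-star closed subalgebra of $L^\infty(\mu)$ containing $1$ and $z$. We call $A$ \emph{pure} if it has no $L^\infty$ summand, that is, if $bL^\infty(\mu)\subset A$ implies $b=0$. For pure $A$ and $b\in L^\infty(\mu)$, the Hahn--Banach theorem gives
\begin{equation}\label{Pure}
b\nu=0\ \text{ for all }\nu\in A^\perp\quad\Longrightarrow\quad b=0.
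\end{equation}
Our aim is the following theorem.

\begin{theorem}\label{CVT}
Let $A$ be pure, $f\in A$, and $\lambda\in\C$. Then $fA+(z-\lambda)A=A$ if and only if $\|\hat f(x)^{-1}\|$ is essentially bounded on some neighborhood of $\lambda$.
\end{theorem}

\begin{corollary}\label{InvCor}
Let $A$ be pure and $f\in A$.

(1) $cl(f,\lambda)=\{\phi(f):\ \phi\text{ a character of }A,\ \phi(z)=\lambda\}$.

(2) $f$ is invertible in $A$ iff $\|\hat f(x)^{-1}\|$ is essentially bounded.

(3) $\|f\|=\esssup\|\hat f(x)\|$.
\end{corollary}

\begin{proof}
The ideal $(f-w)A+(z-\lambda)A$ is proper exactly when some character annihilates it. So (1) is Theorem \ref{CVT} for $f-w$. If $\|\hat f(x)^{-1}\|$ is essentially bounded, then by (1) no character annihilates $f$. The other half of (2) is clear. Let $r=\esssup\|\hat f(x)\|\le\|f\|$. By (2) and the Neumann series, $f-w$ is invertible for $|w|>r$. The spectral radius of $f$ equals $\|f\|$, so (3) follows.
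\end{proof}

\subsection{Symbols and Cauchy transforms}
For $\varphi\in C_c^\infty(\C)$ we have
\begin{equation}\label{Pompeiu}
\varphi(z)=\frac1\pi\int\frac{\db\varphi(x)}{z-x}\,d\area(x),\qquad
\int\varphi\,d\nu=\frac1\pi\int\db\varphi\,\CT\nu\,d\area .
\end{equation}
If $\nu\in A^\perp$ and $\tilde\nu(x)<\infty$, the functional $a\mapsto\CT(a\nu)(x)$ is weak-star continuous and annihilates $(z-x)A$. Hence
\begin{equation}\label{Kill}
\CT(a\nu)(x)=0\quad\text{for }a\in I_x .
\end{equation}
Fix any sequence $\{\nu_j\}$ with dense linear span in $A^\perp$. The Borel set $X=\{x:\tilde\nu_j(x)<\infty\text{ for all }j\}$ has full measure. For $x\in X$ put
\[
J_x=\{a\in A:\ \CT(a\nu_j)(x)=0\text{ for all }j\}\supset I_x.
\]

By a \emph{Borel family} we mean a bounded map $x\mapsto a_x\in A$ that is Borel for the weak-star topology. It is measurable as a map into the separable space $L^2(\mu)$, so it is represented by a bounded jointly measurable function $a_x(z)$. Let $\alpha$ be a bounded measurable function with compact support. Then $\int\alpha(x)a_x\,d\area(x)\in A$. The function $\int\alpha(x)a_x(z-x)^{-1}d\area(x)$ lies in $L^\infty(\mu)$, and for $\nu\ll\mu$ Fubini's theorem gives
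\begin{equation}\label{Fubini}
\int\left(\int\frac{\alpha(x)a_x}{z-x}\,d\area(x)\right)d\nu=\int\alpha(x)\,\CT(a_x\nu)(x)\,d\area(x).
\end{equation}
In particular, this function belongs to $A$ if $a_x\in J_x$ a.e.\ on $\{\alpha\ne0\}$.

We use the selection theorem of Kuratowski, Ryll-Nardzewski and Castaing in the following form \cite[Chapter 18]{ab}. Let $Y\subset\C$ be Borel and let $B$ be a compact metric space. Let $\Phi:Y\times B\to\mathbb R$ be Borel in the first variable and continuous in the second, and suppose that each $\Phi(x,\cdot)$ has a zero. Then there are countably many Borel maps $Y\to B$ whose values at each $x$ form a dense subset of the zero set of $\Phi(x,\cdot)$. Below, $B$ is a closed ball of $A$ with its weak-star topology. The countably many equations defining $J_x$ combine into one equation $\sum_j2^{-j}\min(1,|\CT(a\nu_j)(x)|)=0$.

\begin{lemma}\label{IJ}
$I_x=J_x$ for a.e.\ $x$.
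\end{lemma}

\begin{proof}
There are countably many Borel families whose values are weak-star dense in the unit ball of $J_x$ for each $x\in X$. So it suffices to show that a Borel family with $a_x\in J_x$ satisfies $a_\lambda\in I_\lambda$ for a.e.\ $\lambda$. By \eqref{Fubini},
\[
h_\delta=\frac1{\pi\delta^2}\int_{|x-\lambda|<\delta}\frac{a_x}{z-x}\,d\area(x)\in A .
\]
Thus $I_\lambda$ contains
\[
(z-\lambda)h_\delta=\frac1{\pi\delta^2}\int_{|x-\lambda|<\delta}a_x\,d\area(x)
+\frac1{\pi\delta^2}\int_{|x-\lambda|<\delta}\frac{(x-\lambda)a_x}{z-x}\,d\area(x).
\]
Let $\delta\to0$. For a.e.\ $\lambda$ the first term tends weak-star to $a_\lambda$; to see this, apply Lebesgue's differentiation theorem against a countable dense subset of $L^1(\mu)$. The second term is bounded by $2\sup\|a_x\|$ and tends to $0$ for $z\ne\lambda$. So it tends weak-star to $0$ unless $\lambda$ is one of the countably many atoms of $\mu$.
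\end{proof}

\subsection{Three-point interpolation}
For distinct $x,y,t$, let
\[
s[x,y,t]=\frac{s(x)}{(x-y)(x-t)}+\frac{s(y)}{(y-x)(y-t)}+\frac{s(t)}{(t-x)(t-y)}
\]
be the second divided difference of a function $s$.

\begin{lemma}\label{DivDiff}
Let $\Omega\subset\C$ be open, let $s\in L^1_{loc}(\Omega)$, and let $\eta$ be a finite positive measure. Suppose that
\begin{equation}\label{DD}
|s[x,y,t]|\le\int\frac{d\eta(z)}{|z-x||z-y||z-t|}
\end{equation}
for a.e.\ $(x,y,t)\in\Omega^3$. Then the distribution $\db s$ is a measure on $\Omega$, and $|\db s|\le\pi\kappa\,\eta$ there, where $\kappa$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$ and $\alpha=\db\varphi/\pi$. Integrate $s[x,y,t]$ against $\alpha(x)\alpha(y)\alpha(t)$. Each of the three terms is absolutely integrable and, by \eqref{Pompeiu}, contributes $\int s\varphi^2\alpha\,d\area$. So \eqref{DD} yields
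\begin{equation}\label{Cube}
\frac1\pi\left|\int s\,\db(\varphi^3)\,d\area\right|\le\int\left(\int\frac{|\alpha(x)|}{|z-x|}\,d\area(x)\right)^3d\eta(z).
\end{equation}
Fix $\varphi_0\in C_c^\infty(\D)$ with $\varphi_0\ge0$ and $\int\varphi_0^3\,d\area=1$. The function
\[
\Psi(z)=\frac1\pi\int\frac{|\db\varphi_0(x)|}{|z-x|}\,d\area(x)
\]
is $O((1+|z|)^{-1})$, so $\kappa:=\int\Psi^3d\area$ is finite. For $a\in\Omega$ with $\dist(a,\partial\Omega)>\delta$, put
\[
s_\delta(a)=\delta^{-2}\int s(x)\,\varphi_0^3\Big(\frac{x-a}\delta\Big)\,d\area(x).
\]
Taking $\varphi(x)=\varphi_0((x-a)/\delta)$ in \eqref{Cube}, we get
\[
|\db s_\delta(a)|\le\pi\int\delta^{-2}\Psi^3\Big(\frac{z-a}\delta\Big)\,d\eta(z).
\]
Hence for $\psi\in C_c^\infty(\Omega)$ and small $\delta$,
\[
\left|\int s_\delta\,\db\psi\,d\area\right|\le\pi\iint|\psi(z-\delta\zeta)|\,\Psi^3(\zeta)\,d\area(\zeta)\,d\eta(z).
\]
As $\delta\to0$, $s_\delta\to s$ in $L^1_{loc}(\Omega)$. Dominated convergence now gives $|\int s\,\db\psi\,d\area|\le\pi\kappa\int|\psi|\,d\eta$.
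\end{proof}

We say that a Borel family $\{g_x\}$ has the \emph{three-point property} on $\Omega$ if there are a constant $C$ and a null set such that, for any $x_1,x_2,x_3\in\Omega$ outside that set, some $g\in A$ satisfies $\|g\|\le C$ and $g-g_{x_i}\in I_{x_i}$ for $i=1,2,3$.

\begin{proposition}\label{ThreePoint}
If $\{g_x\}$ has the three-point property on an open set $\Omega$, then there is $b\in L^\infty(\mu)$ such that
\begin{equation}\label{Rep}
\frac1\pi\int\db\varphi(x)\,\CT(g_x\nu)(x)\,d\area(x)=\int\varphi b\,d\nu
\end{equation}
for all $\varphi\in C_c^\infty(\Omega)$ and $\nu\in A^\perp$.
\end{proposition}

\begin{proof}
For $\nu\in A^\perp$ let $s_\nu(x)=\CT(g_x\nu)(x)$, a locally integrable function. For a.e.\ triple $(x,y,t)$ there is an interpolating function $g$ as above, and $\tilde\nu$ is finite at the three points. By \eqref{Kill}, $s_\nu$ agrees with $\CT(g\nu)$ at these points. Therefore
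\[
s_\nu[x,y,t]=\int\frac{g\,d\nu}{(z-x)(z-y)(z-t)}.
\]
So \eqref{DD} holds with $\eta=C|\nu|$. By Lemma \ref{DivDiff}, $\Lambda\nu:=-\frac1\pi\db s_\nu$ is a measure on $\Omega$ with $|\Lambda\nu|\le\kappa C|\nu|$. The map $\Lambda$ is linear.

On $\Omega$ write $\nu_j=h_j\mu$ and $\Lambda\nu_j=l_j\mu$. Outside a single $\mu$-null set we have
\[
|l_i-c\,l_j|\le\kappa C\,|h_i-c\,h_j|
\]
for all $i,j$ and all $c\in\mathbb Q+i\mathbb Q$, hence for all $c\in\C$. At a point where some $h_j\ne0$, take the first such $j$ and put $b=l_j/h_j$. The choice $c=h_i/h_j$ shows that $l_i=bh_i$ for all $i$. Put $b=0$ at all other points. Then $|b|\le\kappa C$ and $\Lambda\nu_i=b\nu_i$ on $\Omega$ for all $i$. By linearity and continuity, $\Lambda\nu=b\nu$ on $\Omega$ for all $\nu\in A^\perp$. This is \eqref{Rep}.
\end{proof}

\subsection{Proof of Theorem \ref{CVT}}
Suppose that $fg+(z-\lambda)h=1$ with $g,h\in A$. Then $\hat f(x)\hat g(x)=1-(x-\lambda)\hat h(x)$. So $\|\hat f(x)^{-1}\|\le2\|g\|$ whenever $|x-\lambda|\|h\|\le\frac12$.

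Conversely, suppose that $\|\hat f(x)^{-1}\|<C$ a.e.\ on an open disc $\Omega$ centered at $\lambda$. The selection theorem gives a Borel family with $\|g_x\|\le C$ and $1-fg_x\in J_x$ a.e.\ on $\Omega$. By Lemma \ref{IJ},
\[
k_x:=1-fg_x\in I_x\quad\text{for a.e.\ }x\in\Omega.
\]
Given three such points $x,y,t$, put
\[
g=g_x+k_xg_y+k_xk_yg_t .
\]
The norm of $g$ is bounded in terms of $C$ and $\|f\|$, and $fg=1-k_xk_yk_t$. Hence $\hat g$ is the inverse of $\hat f$ at each of $x,y,t$. Inverses are unique, so $\{g_x\}$ has the three-point property on $\Omega$. Let $b$ be given by Proposition \ref{ThreePoint}.

If $\nu\in A^\perp$, then $f\nu\in A^\perp$, and $\CT(g_xf\nu)(x)=\CT\nu(x)$ a.e.\ on $\Omega$ by \eqref{Kill}. Comparing \eqref{Rep} for $f\nu$ with \eqref{Pompeiu}, we obtain $bf\nu=\nu$ on $\Omega$. By \eqref{Pure}, $bf=1$ $\mu$-a.e.\ on $\Omega$.

Choose $\varphi\in C_c^\infty(\Omega)$ equal to $1$ near $\lambda$. Put $\alpha=\db\varphi/\pi$ and $\beta(x)=\alpha(x)/(\lambda-x)$. Then $\beta$ is bounded, and $\int\beta\,d\area=\varphi(\lambda)=1$. Define
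\[
u=\varphi b-\int\frac{\alpha(x)g_x}{z-x}\,d\area(x),\qquad
v=\int\frac{\beta(x)k_x}{z-x}\,d\area(x),
\]
and $u_1=\int\beta(x)g_x\,d\area(x)\in A$. By \eqref{Fubini} and \eqref{Rep}, every $\nu\in A^\perp$ annihilates $u$, so $u\in A$. Since $k_x\in I_x$, also $v\in A$. From $\varphi bf=\varphi$ and \eqref{Pompeiu},
\[
fu=\int\frac{\alpha(x)k_x}{z-x}\,d\area(x).
\]
Writing $z-\lambda=(z-x)-(\lambda-x)$, we get
\[
(z-\lambda)v=\int\beta(x)k_x\,d\area(x)-fu=1-fu_1-fu .
\]
Thus $f(u+u_1)+(z-\lambda)v=1$. \qed

\medskip
Proposition \ref{ThreePoint} also identifies the range of the isometry $f\mapsto\hat f$.

\begin{corollary}
Let $\{g_x\}_{x\in\C}$ be a Borel family. There is $b\in A$ with $\hat b(x)=g_x+I_x$ a.e.\ if and only if $\{g_x\}$ has the three-point property on $\C$.
\end{corollary}

\begin{proof}
Necessity is clear. Conversely, take $b$ from Proposition \ref{ThreePoint} and let $\nu\in A^\perp$. For large $|x|$ we have $I_x=A$, so $s_\nu(x)=0$. Taking $\varphi=1$ on a large disc in \eqref{Rep} gives $\int b\,d\nu=0$. Hence $b\in A$. By \eqref{Rep} and Weyl's lemma, $s_\nu-\CT(b\nu)$ agrees a.e.\ with an entire function. That function vanishes at infinity, so it is zero. Thus $b-g_x\in J_x=I_x$ a.e.
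\end{proof}

\section{\textbf{Invertible and Fredholm Multiplication Operators}}

From now on $S$ is pure and $A=M(S)$. Then $A$ is pure. Indeed, suppose $bL^\infty(\mu)\subset A$. The closed span of $bL^\infty(\mu)\HH$ lies in $\HH$ and reduces $N$, so it is zero. Thus $b\HH=0$, and $b=0$ because $N$ is minimal. Recall also that a pure subnormal operator has no eigenvalues. We need three lemmas.

\begin{lemma}\label{Division}
Let $f,h\in M(S)$. If $M_{S,f}$ is bounded below and $h\HH\subset f\HH$, then $h^2\in fM(S)$.
\end{lemma}

\begin{proof}
There is a bounded operator $T$ on $\HH$ with $fTH=hH$. Let $\Delta=\{f\ne0\}$. Off $\Delta$ we have $hH=0$ for all $H\in\HH$, so $h=0$ there by minimality. Put $g=h/f$ on $\Delta$ and $g=0$ elsewhere. Then $g^nH=\chi_\Delta T^nH$ for $n\ge1$, so
\[
\int|g|^{2n}d\mu_{H,H}\le\|T\|^{2n}\|H\|^2 .
\]
Hence $|g|\le\|T\|$ $\mu_{H,H}$-a.e.\ for every $H\in\HH$, and so $\mu$-a.e. Finally, $hgH=hTH\in\HH$. Thus $hg\in M(S)$ and $h^2=f\cdot hg$.
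\end{proof}

\begin{lemma}\label{Projection}
Let $T_1,T_2$ be commuting operators on $\HH$. If $T_1\HH$ has infinite codimension, then so does $T_1\HH+(T_2-w)\HH$ for some $w\in\C$.
\end{lemma}

\begin{proof}
Harte's projection theorem \cite{harte} states that if $a,b$ commute in a unital Banach algebra $\mathcal B$ and $a\mathcal B\ne\mathcal B$, then $a\mathcal B+(b-w)\mathcal B\ne\mathcal B$ for some $w$. Apply it in the Calkin algebra, noting that an operator between Hilbert spaces has a right inverse modulo compact operators exactly when its range has finite codimension.
\end{proof}

\begin{lemma}\label{Frame}
Let $T_1,T_2$ commute, with $T_1$ injective and Fredholm. Let $e_1,\dots,e_n$ be a basis of $\HH$ modulo $T_1\HH$. For $x$ near $0$, these vectors form a basis modulo $(T_1-x)\HH$, and the coordinate vector $c_H(x)\in\C^n$ of each $H\in\HH$ is analytic in $x$. In particular, $T_2$ acts on $\HH/(T_1-x)\HH$ by an analytic matrix.
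\end{lemma}

\begin{proof}
The operator $(c,H)\mapsto\sum c_ie_i+(T_1-x)H$ from $\C^n\oplus\HH$ to $\HH$ is invertible at $x=0$. So it has an analytic inverse nearby.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}]
By Lemma \ref{Division} with $h=1$, the operator $M_{S,f}$ is invertible iff $f$ is invertible in $A$. So $f$ and $M_{S,f}$ have the same spectrum. Comparing spectral radii gives $\|M_{S,f}\|=\|f\|$. All assertions now follow from Corollary \ref{InvCor}, with part (3) applied to $1/f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
By Theorem \ref{CVT},
\begin{equation}\label{Onto}
(z-\lambda)\HH+(f-w)\HH=\HH\quad\text{whenever }w\notin cl(f,\lambda).
\end{equation}
Condition \eqref{Codim} is clearly necessary. Suppose that it holds. Then $(z-\lambda)\HH+f\HH$ has finite codimension for every $\lambda$: this is trivial for $\lambda\notin\sigma_e(S)$, and it follows from \eqref{Onto} for $\lambda\notin Z(f)$. By Lemma \ref{Projection}, $\mathcal Q=\HH/f\HH$ is finite dimensional. Since $M_{S,f}$ is subnormal, $\ker M_{S,f}\subset\ker M_{S,f}^*$. So $\ker M_{S,f}$ is a finite dimensional invariant subspace of $S$, and hence is zero. Thus $M_{S,f}$ is Fredholm and bounded below, with index $-\dim\mathcal Q$.

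Let $p$ be the minimal polynomial of the operator induced by $S$ on $\mathcal Q$. Then $p\HH\subset f\HH$, so $p^2\in fA$ by Lemma \ref{Division}. If $p(\lambda)\ne0$, it follows that $fA+(z-\lambda)A=A$, and so $\lambda\notin Z(f)$. If $p(\lambda)=0$, then $(z-\lambda)\mathcal Q\ne\mathcal Q$, and so $\lambda\in Z(f)$ by \eqref{Onto}. Hence $Z(f)$ is the zero set of $p$. The generalized eigenspace of $\mathcal Q$ at $\lambda$ has dimension $i(f,\lambda)$, which proves the index formula.

Let $\lambda\in Z(f)\setminus\sigma_e(S)$. Apply Lemma \ref{Frame} to $S-\lambda$ and $M_{S,f}$, with the parameter centered at $\lambda$. Let $F(x)$ be the matrix of $M_{S,f}$ on $\HH/(z-x)\HH$, and let $\mathcal O$ be the ring of analytic germs at $\lambda$. The map $H\mapsto c_H\in\mathcal O^n$ carries $S$ to multiplication by $x$ and $M_{S,f}$ to multiplication by $F$. It induces a map
\[
\HH/(z-\lambda)^k\HH\longrightarrow\mathcal O^n/(x-\lambda)^k\mathcal O^n .
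\]
This map is onto, and both spaces have dimension $nk$, so it is an isomorphism. Therefore
\[
i(f,\lambda)=\sup_k\dim\mathcal O^n/\big(F\mathcal O^n+(x-\lambda)^k\mathcal O^n\big).
\]
By the Smith normal form of $F$, this is the order of the zero of $\det F$ at $\lambda$.
\end{proof}

\section{\textbf{Spectral Mapping Theorems for Symbols of Bounded Degree}}

When the degree of the symbol is bounded, the behavior seen in Theorem \ref{ExThm} cannot occur.

\begin{theorem}\label{Bounded}
Let $S$ be pure and $f\in M(S)$. Suppose that, for some $d$, $\hat f(x)$ is algebraic of degree at most $d$ for a.e.\ $x$. Then
\begin{equation}\label{EssRange}
\sigma(M_{S,f})=\Big\{w:\ \essinf_{x\in\C}\dist\big(w,\sigma(\hat f(x))\big)=0\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose $A_x\neq\{0\}$, put $a=\hat f(x)-w$, and assume that $\epsilon=\dist(0,\sigma(a))>0$. Let $a_1,\dots,a_m$, with $m\le d$, be the roots of the minimal polynomial of $a$, repeated according to multiplicity. Since $\prod(1-a/a_j)=0$, telescoping gives
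\[
a^{-1}=\sum_{j=1}^m a_j^{-1}\prod_{i<j}(1-a/a_i).
\]
Hence
\[
\frac1\epsilon\le\|a^{-1}\|\le\frac d\epsilon\Big(1+\frac{\|f-w\|}\epsilon\Big)^{d-1}.
\]
Now apply Theorem \ref{MainA}(1) to $f-w$.
\end{proof}

\begin{corollary}
If $S$ is pure and rationally $n$-cyclic, then \eqref{EssRange} holds for every $f\in M(S)$.
\end{corollary}

\begin{proof}
We show that $\dim A_x\le n^2$ a.e. Off $\sigma(S)$ we have $A_x=\{0\}$. Let $H_1,\dots,H_n$ be rational generators, and let $\{G_j\}$ be dense in $\KK\ominus\HH$. A function $a\in L^\infty(\mu)$ lies in $A$ iff $aH_i\in\HH$ for all $i$. So the measures $\mu_{H_i,G_j}$ span a dense subspace of $A^\perp$.

For $H\in\HH$ put $u_H(x)=(\CT\mu_{H,G_j}(x))_j\in\C^{\mathbb N}$. Let $V_x$ be the span of $u_{H_1}(x),\dots,u_{H_n}(x)$; it is closed in the product topology. For a rational function $r$ with poles off $\sigma(S)$, \eqref{Kill} gives $u_{rH_i}=r\,u_{H_i}$ a.e.\ on $\sigma(S)$. Convergence in $\HH$ implies $L^1_{loc}$ convergence of each coordinate of $u_H$. Passing to subsequences, we see that for each $H\in\HH$, $u_H(x)\in V_x$ a.e.\ on $\sigma(S)$.

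Apply this to $H=aH_i$, with $a$ in a countable weak-star dense subset of the unit ball of $A$. For a.e.\ $x\in\sigma(S)$, the weak-star continuous map $a\mapsto(u_{aH_i}(x))_{i\le n}$ then sends $A$ into $V_x^n$. By Lemma \ref{IJ}, its kernel is $I_x$ for a.e.\ $x$.
\end{proof}

Finally, we check that the spectral formulas of Theorem \ref{Yang} are the scalar case of our results.

\begin{corollary}\label{ScalarCor}
Let $S$ be pure and $f\in M_a(S)$. Then every $\hat f(x)$ is a scalar, and $\hat f(x)=\rho_S(f)(x)$ on $E_S$. The set $cl(f,\lambda)$ consists of the limits of $\rho_S(f)(x_n)$ along sequences $x_n\to\lambda$ in $E_S$. Moreover,
\[
\sigma_e(M_{S,f})=\bigcup_{\lambda\in\sigma_e(S)}cl(f,\lambda).
\]
\end{corollary}

\begin{proof}
Let $h=\CT(\alpha\area)$ be a generator of $M_a(S)$. If $\alpha$ vanishes near $x$, then $(h-h(x))/(z-x)$ is again a generator, so $h\in\C+I_x$. Every generator is a uniform limit of such functions, and $\C+I_x$ is a weak-star closed algebra. So $\hat f(x)$ is a scalar.

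For $x\in E_S$, \eqref{Kill} shows that $A_x\ne\{0\}$ and $\hat f(x)=\rho_S(f)(x)$. Lemma \ref{IJ}, with the $\nu_j$ chosen among the $\mu_{H,G}$, shows that $A_x=\{0\}$ for a.e.\ $x\notin E_S$. A Cauchy transform $\CT\nu$ is approximately continuous at each point where $\tilde\nu$ is finite (see the proof of \cite[Proposition 3.3]{y24}). So $E_S$ has density one, and $\rho_S(f)$ is approximately continuous, at each point of $E_S$. Removing a null set therefore does not change the cluster sets of $\rho_S(f)$. This gives the description of $cl(f,\lambda)$.

In the last formula, the inclusion $\subset$ follows from Theorem \ref{MainB}. For the reverse inclusion, we subtract a constant from $f$ and assume that $M_{S,f}$ is Fredholm and $\lambda\in Z(f)$. We must show that $\lambda\notin\sigma_e(S)$.

By Lemma \ref{Frame}, for small $w$ the operator $S$ acts on $\HH/(f-w)\HH$ by an analytic matrix $B(w)$. Put $P(x,w)=\det(x-B(w))$. The proof of Theorem \ref{MainB} shows that $P(\lambda,0)=0$. If $P(x,w)=0$, there is a unit vector $k$ orthogonal to $(z-x)\HH+(f-w)\HH$. The functional $a\mapsto(ak,k)$ annihilates $I_x$ and $f-w$, but not $1$. Hence $A_x\neq\{0\}$ and $\hat f(x)=w$. In particular, $P(\lambda,\cdot)$ vanishes only at $0$. By Hurwitz's theorem, $P(x,\cdot)$ has a zero tending to $0$ as $x\to\lambda$. Thus $\hat f(x)\to0$, and $cl(f,\lambda)=\{0\}$.

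It follows that $(z-\lambda)\HH+(f-w)\HH$ has finite codimension for every $w$. For $w\ne0$ this is \eqref{Onto}, and for $w=0$ it holds because $M_{S,f}$ is Fredholm. By Lemma \ref{Projection}, the injective operator $S-\lambda$ is Fredholm.
\end{proof}

\end{document}
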